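\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Short Proof of the Fano Framework Using Edge Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dunshee and Ellingham showed that seven properties of a cellularly embedded graph, among them orientability, bipartiteness, and $2$-face-colorability, can be placed on the Fano plane so that the properties of any one embedding form a projective subspace. We give a one-page proof that works in the graph itself, without flags, gems, jewels, or Petrie duals. A vertex of odd degree rules out four of the properties. Apart from this, each property says that a certain set of edges is a cut, and the seven sets are the nontrivial sums of three fixed sets. The same description gives a single construction realizing all sixteen subspaces.
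\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Summary of main results}

Let $G$ be a finite graph cellularly embedded in a closed surface $\Sigma$, and draw its dual $G^*$ in $\Sigma$ in the usual way. Dunshee and Ellingham \cite{DE} studied the following properties.
\begin{enumerate}[label=(\arabic*)]\setlength{\itemsep}{0pt}
\item $\Sigma$ is orientable.
\item The $1$-sided cycles of $G$ are precisely its cycles of odd length.
\item $G$ is bipartite.
\item The edges can be given directions that make each facial walk a directed walk.
\item The faces have a proper $2$-coloring.
\item The regions into which $G\cup G^*$ divides $\Sigma$ have a proper $2$-coloring.
\item Some $2$-coloring of the edges alternates at each vertex and along each facial walk.
\end{enumerate}
Identify the integer $p=4a+2b+c$, where $a,b,c\in\{0,1\}$, with the vector $(a,b,c)\in\Z_2^3$, and write $\oplus$ for vector addition. Then $1,\dots,7$ are the points of the Fano plane. A set of points is a \emph{projective subspace} if adjoining $0$ makes it a vector subspace. The main theorem of \cite{DE}, and its consequences known there as Metatheorems A, B, and C, are as follows.

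\begin{theorem}[Fano Framework]\label{fano}
For every cellularly embedded graph, the numbers $p$ such that $(p)$ holds form a projective subspace of the Fano plane.
\end{theorem}

\begin{corollary}\label{meta}
Let $p,q,r\in\{1,\dots,7\}$ be distinct.
\begin{enumerate}[label=\rm(\Alph*)]\setlength{\itemsep}{0pt}
\item The number of properties that an embedding has is $0$, $1$, $3$, or $7$.
\item If $p\oplus q\oplus r=0$, then $(p)$ and $(q)$ imply $(r)$.
\item If $p\oplus q\oplus r\ne0$, then $(p)$, $(q)$, and $(r)$ imply all seven properties.
\end{enumerate}
\end{corollary}

Our proof uses three sets of edges. Describe the embedding by a rotation system, with $T$ the set of twisted edges and $U$ the set of untwisted edges. If all degrees are even, label the half-edges $0,1,0,1,\dots$ around each vertex, and let $N$ be the set of edges whose two halves get the same label. We show that $(p)$ holds exactly when the set $S_p$ below is a cut of $G$, where $+$ is symmetric difference.
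\[
\begin{array}{c||c|c|c|c|c|c|c}
p&1&2&3&4&5&6&7\\ \hline
S_p&T&U&U+T&N&N+T&N+U&N+U+T
\end{array}
\]
If some degree is odd, then the first three columns remain valid and (4)--(7) all fail. Since a sum of cuts is a cut, Theorem \ref{fano} follows.

After a review of earlier work, Section \ref{sec:prelim} recalls the textbook facts that we use. Section \ref{sec:proof} is the proof. Section \ref{sec:examples} shows that every projective subspace occurs, and Section \ref{sec:conclusion} contains final remarks.

\subsection{Historical background}

Earlier proofs pass from the embedded graph to a larger structure. Dunshee and Ellingham \cite{DE} use \emph{gems} and \emph{jewels}, which go back to Lins \cite{Lins}. These are edge-colored graphs whose vertices are the \emph{flags}, the triangles of the barycentric subdivision. They set up parity conditions for closed walks in these graphs. They then match the conditions to the seven properties, using the orientability criterion for gems and the action of duality and Petrie duality on jewels. Li, Jin, and Yan \cite{LJY} recover the theorem from a generalization to binary delta-matroids, in which circuits of tight $3$-matroids replace closed walks.

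The closest earlier work, and the simplest earlier route known to us, is that of Koike, Pellicer, Raggi, and Wilson \cite{KPRW}, where the subspace structure already appears in different language. For $I\subseteq\{0,1,2\}$ they consider $2$-colorings of the flags that change exactly across the flag sides whose type is in $I$. Adding colorings shows that the feasible sets $I$ form a group under symmetric difference. They interpret each nonempty $I$ as orientability or as a kind of bipartiteness or pseudo-orientability. To obtain Theorem \ref{fano} this way one needs the flag model and seven translations into it. To get from their vertex pseudo-orientability to property (2), one also uses the facts about cuts and twisted edges in Section \ref{sec:prelim}.

In all of these proofs, and in ours, the final addition is immediate and the work lies in the translations. The simplification here is that the facts in Section \ref{sec:prelim} suffice by themselves. No auxiliary graph is built, and the seven translations become three: one for (1)--(3), one for (4) and (7), and one for (5) and (6).

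Several individual columns of our table have precedents. Those for (1) and (3) are classical, and the argument for (2) is essentially the one in \cite{DE}. Yan and Jin \cite{YJ} colored the corners alternately around each vertex in order to make an Eulerian embedded graph $2$-face-colorable by twisting edges. Their set of `inconsistent' edges is our $N+T$; see also \cite{GJY}. For Eulerian graphs, the `even-flanked' criterion conjectured by Nakamoto and Suzuki \cite{NS} and proved by Koizumi, Sasajima, and Suzuki \cite{KSS} is equivalent to our condition for (4). What we add is that one labeling governs all of (4)--(7), through the same sets $T$ and $U$ that govern (1)--(3). We use no result from these papers.

\section{Graphs and Embeddings}\label{sec:prelim}

\subsection{Graphs and cuts}

We allow $G=(V,E)$ to have loops and multiple edges, and to be disconnected. Each edge has two \emph{half-edges}, and a cycle is identified with its edge set. The subsets of $E$ form a vector space over $\Z_2$ under symmetric difference. For $x:V\to\Z_2$, the \emph{cut} $\delta x$ is the set of edges whose ends have different values of $x$. Since $\delta x+\delta y=\delta(x+y)$, the cuts form a subspace. We include the proof of the following standard fact, which is Harary's balance theorem \cite{Ha}.

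\begin{lemma}\label{cut}
A set $S\subseteq E$ is a cut if and only if every cycle has an even number of edges in $S$.
\end{lemma}

\begin{proof}
A function $x$ changes value an even number of times around a cycle. Conversely, take a maximal spanning forest and define $x$ along it so that $\delta x$ and $S$ agree on its edges. Any other edge forms a cycle with edges of the forest. Both $\delta x$ and $S$ meet that cycle evenly, so they agree on this edge too.
\end{proof}

\subsection{Rotations, twisted edges, and corners}

An isolated vertex lies in a sphere of its own and affects none of the seven properties, so we discard such spheres. A coloring of faces or regions is \emph{proper} if the color changes whenever we cross a boundary arc; in particular, no face or region may be adjacent to itself.

At each vertex choose a local orientation, called clockwise. This puts the half-edges there in a cyclic order, the \emph{rotation}. The sector from a half-edge $h$ to the next one is the \emph{corner after $h$}, so corners correspond bijectively to half-edges. An edge is \emph{untwisted} if the orientation at one end, carried along the edge, agrees with the orientation at the other end, and is \emph{twisted} otherwise. Let $U$ and $T$ be the sets of untwisted and twisted edges. We use two standard facts about this description \cite[Sections 3.3 and 4.1]{MT}.
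\begin{enumerate}[label=(E\arabic*)]\setlength{\itemsep}{0pt}
\item A cycle is $1$-sided if and only if it has an odd number of twisted edges, and $\Sigma$ is orientable if and only if $G$ has no $1$-sided cycle.
\item Each of the two sides of an edge runs from a corner at one end to a corner at the other, and the boundary of a face is a cyclic sequence of corners joined by sides. For an edge with halves $h$ and $k$, the corners after $h$ and after $k$ lie on the same side if the edge is twisted, and on opposite sides if it is untwisted.
\end{enumerate}
The last statement is the usual face-tracing rule: the corner after $h$ is on the right of a traveler leaving the vertex along $h$, and the travelers along $h$ and $k$ face each other.

\section{Cut Conditions for Embedding Properties}\label{sec:proof}

Put $S_0=\emptyset$, $S_1=T$, $S_2=U$, and $S_3=U+T=E$.

\subsection{Properties (1)--(3)}

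\begin{lemma}\label{low}
For $q\in\{1,2,3\}$, property $(q)$ holds if and only if $S_q$ is a cut.
\end{lemma}

\begin{proof}
A cycle $C$ is $1$-sided exactly when $|C\cap T|$ is odd, and its length is $|C\cap T|+|C\cap U|$. So by (E1), properties (1), (2), and (3) say that every cycle meets $T$, $U$, and $E$, respectively, in an even number of edges. Apply Lemma \ref{cut}.
\end{proof}

\subsection{Properties (4)--(7)}

A \emph{labeling} $\lambda$ assigns an element of $\Z_2$ to each half-edge. It is \emph{alternating} if the two half-edges bounding each corner have different labels. Let $N(\lambda)$ be the set of edges whose two halves have equal labels.

\begin{lemma}\label{high}
For $q\in\{0,1,2,3\}$, property $(4+q)$ holds if and only if $N(\lambda)=S_q$ for some alternating labeling $\lambda$.
\end{lemma}

\begin{proof}
\emph{Properties\/ {\rm(4)} and\/ {\rm(7)}.}
A choice of edge directions is the same as a labeling with $N(\lambda)=\emptyset$ (tails $0$, heads $1$). A $2$-coloring of the edges is the same as a labeling with $N(\lambda)=E$. In both cases the property asks that $\lambda$ be alternating. Indeed, a facial walk is directed exactly when a head meets a tail at each of its corners, and edges are consecutive at a vertex or along a face exactly where they meet at a corner.

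\emph{Properties\/ {\rm(5)} and\/ {\rm(6)}.}
The dual divides each face into regions, one for each corner. Crossing $G$ takes us from the corner before a half-edge to the corner after it, and crossing $G^*$ takes us between the two corners on one side of an edge. So both properties ask for a $2$-coloring of the corners that changes across every half-edge. Along the sides of edges, the color must be preserved for (5) and changed for (6).

Label each half-edge with the color of the corner after it. The color changes across every half-edge exactly when this labeling $\lambda$ is alternating. In that case the two sides of an edge $e$ carry complementary colors at each end, so the color is preserved along both sides of $e$ or changed along both. By (E2), it is preserved exactly when $e$ is twisted with equal labels or untwisted with unequal labels. Thus the color is preserved along all edges when $N(\lambda)=T$, and changed along all edges when $N(\lambda)=U$, and conversely.
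\end{proof}

\subsection{Proof of the Fano structure}

An alternating labeling exists if and only if all degrees are even. In that case fix one, $\lambda_0$, and put $N=N(\lambda_0)$. For $p=4a+2b+c$ define
\[
S_p=aN+bU+cT .
\]
This is defined for all $p\in\Z_2^3$ if all degrees are even, and on the subspace $a=0$ otherwise.

\begin{theorem}\label{criterion}
For $p\in\{1,\dots,7\}$, property $(p)$ holds if and only if $S_p$ is defined and is a cut.
\end{theorem}

\begin{proof}
For $p\le3$ this is Lemma \ref{low}, so let $p=4+q$. If some degree is odd, then $(p)$ fails by Lemma \ref{high}. Otherwise, the alternating labelings are obtained from $\lambda_0$ by choosing $x:V\to\Z_2$ and adding $x(v)$ to all labels at each vertex $v$. This changes $N$ to $N+\delta x$. By Lemma \ref{high}, $(p)$ holds if and only if $N+\delta x=S_q$ for some $x$, that is, if and only if $S_p=N+S_q$ is a cut.
\end{proof}

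\begin{proof}[Proof of Theorem \ref{fano} and Corollary \ref{meta}]
The map $p\mapsto S_p$ is linear on its domain, so the preimage $X$ of the space of cuts is a subspace of $\Z_2^3$. By Theorem \ref{criterion}, the nonzero elements of $X$ are the numbers of the properties that hold. This proves Theorem \ref{fano}. Part (A) follows because $|X|\in\{1,2,4,8\}$, part (B) because $X$ is closed under $\oplus$, and part (C) because three distinct nonzero vectors with nonzero sum span $\Z_2^3$.
\end{proof}

\section{Examples}\label{sec:examples}

Theorem \ref{fano} is the only restriction on combinations of the properties. This was shown in \cite{DE} by a list of examples, and \cite{KPRW} also determines the surfaces on which each combination occurs. Theorem \ref{criterion} gives one construction for all sixteen subspaces.

\begin{proposition}
For every subspace $X$ of $\Z_2^3$ there is a connected embedded graph that has property $(p)$ exactly when $p\in X-\{0\}$.
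\end{proposition}

\begin{proof}
For each $w=(r,s,t)\in X^\perp$, including $w=0$, take two cycles, each with $s+2$ untwisted edges and $t$ twisted edges, reading $r,s,t$ as integers in $\{0,1\}$. Form $G$ by letting all these cycles share one vertex $v$ and nothing else. Direct each cycle cyclically, and label tails $0$ and heads $1$. Whenever $r=1$, flip the label of the tail at $v$ in the first cycle for $w$, and of the head at $v$ in the second.

Each vertex now has equally many labels $0$ and $1$, so we can choose rotations that make the labeling alternating. Any rotations and set of twisted edges define a cellular embedding \cite[Section 3.3]{MT}. The only cycles of $G$ are those we started with, and a cycle for $w$ has $r$ edges in $N$. Modulo $2$, it therefore meets $S_p$ in $ar+bs+ct=p\cdot w$ edges. By Lemma \ref{cut} and Theorem \ref{criterion}, $(p)$ holds if and only if $p\in X^{\perp\perp}=X$.
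\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem \ref{criterion} also shows how to decide the properties. The sets $N$, $U$, and $T$ are read directly from the rotation system, and by the proof of Lemma \ref{cut}, one spanning forest then tests all seven properties in linear time.

The proof is short because it does not keep the symmetry between vertices and faces. That symmetry is not needed for the Fano Framework. It remains useful for the further results of \cite{DE} on twisted duals and medial graphs, which we have not treated here.

\begin{thebibliography}{99}

\bibitem{DE}
B.~Dunshee and M.~N.~Ellingham, A Fano framework for embeddings of graphs in surfaces, arXiv:2501.00596.

\bibitem{GJY}
X.~Guo, X.~Jin, and Q.~Yan, Characterization of regular checkerboard colourable twisted duals of ribbon graphs, arXiv:2002.09824.

\bibitem{Ha}
F.~Harary, On the notion of balance of a signed graph, \emph{Michigan Math. J.} 2 (1953--54), 143--146.

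\bibitem{KPRW}
H.~Koike, D.~Pellicer, M.~Raggi, and S.~Wilson, Flag bicolorings, pseudo-orientations, and double covers of maps, \emph{Electron. J. Combin.} 24(1) (2017), \#P1.3; arXiv:1301.4421.

\bibitem{KSS}
S.~Koizumi, K.~Sasajima, and Y.~Suzuki, Good orientations of graphs on closed surfaces, arXiv:2612.18064.

\bibitem{LJY}
Z.~Li, X.~Jin, and Q.~Yan, A Fano framework for binary delta-matroids, arXiv:2609.08588.

\bibitem{Lins}
S.~Lins, Graph-encoded maps, \emph{J. Combin. Theory Ser. B} 32 (1982), 171--181.

\bibitem{MT}
B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, Baltimore, 2001.

\bibitem{NS}
A.~Nakamoto and Y.~Suzuki, Partially broken orientations of Eulerian graphs on closed surfaces, \emph{Discrete Math.} 347 (2024), 114016.

\bibitem{YJ}
Q.~Yan and X.~Jin, Checkerboard colourable twisted duals, arXiv:1808.04047.

\end{thebibliography}

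\end{document}
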